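\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ch}{\mathscr C}

\title{A short proof of the duality theorem for reduced real cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Teh's duality theorem between the reduced real
morphic cohomology and the reduced real Lawson homology of a nonsingular
real projective variety. The Friedlander-Lawson moving lemma is replaced
by an elementary construction: we place the diagonal in a complete
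intersection, deform the equations linearly, and add the residual cycle.
One dimension count supplies all the general position that is needed.
The same move yields the homotopy property, so the proof uses neither a
suspension theorem nor a localization sequence.
\end{abstract}

\section{Introduction}

Subvarieties often meet in a set which is too large, and the classical
remedy is to move one of them. Chow's moving lemma \cite{Rob} does this
for one pair of cycles at a time. More was required after Lawson
\cite{Law} began to study the homotopy groups of spaces of cycles, since
a homotopy class is represented by a whole family. Friedlander and Lawson
proved that all cycles of bounded degree can be moved simultaneously
\cite{FL2}. They deduced in \cite{FL3} that Lawson homology is dual to
the morphic cohomology which they had introduced in \cite{FL1}.

For a real variety, Lam \cite{Lam} considered the group of conjugation
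invariant cycles modulo the cycles $a+\bar a$. Teh \cite{Teh} built a
homology theory and a cohomology theory on these groups. His duality
theorem \cite[Theorem 6.2]{Teh} says that for a nonsingular real
projective variety $X$ of dimension $m$ there are homotopy equivalences
$$R_r(Y)(X)\simeq R_{r+m}(X\times Y),\qquad
R^t(X)\simeq R_m(X\times\A^t)\simeq R_{m-t}(X),$$
so that $RL^tH^k(X)\cong RL_{m-t}H_{m-k}(X)$. His proof uses a real
version of the Friedlander-Lawson moving lemma, together with a
suspension theorem and localization sequences for the last equivalence.
Heller and Voineagu \cite[Theorem 2.4]{HV2} later derived the duality, in
simplicial form and for quasiprojective $X$, from Friedlander's duality
\cite{F2} and from an equivariant duality \cite{HV1} based on \cite{FV}.
These results rest on the same moving lemma, which is where the
difficulty lies. Its proof in \cite{FL2} chooses a sequence of finite
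projections to projective space, controls their ramification and their
residual cycles, and combines this with a separate moving theorem in
projective space.

In this paper we prove Teh's theorem without any of these tools. We do
not need the whole of \cite{FL2}, only a way to lower the dimensions of
the fibres of a cycle on $X\times Y$ over $X$. Take $m$ general equations
$s$ of high degree on $X\times X\times Y$ which vanish on
$\Delta_X\times Y$. Their zero scheme is a correspondence, and it sends a
cycle $c$ to $c+c'$, where the excess fibre dimension of $c'$ is smaller
than that of $c$. The perturbed equations $s+\lambda u$ send $c$ to a
cycle $c_\lambda$ with no excess at all. Modulo $2$, the path
$c_\lambda+c'$ starts at $c$, and $m$ such steps remove the excess. Apart
from the textbook properties of Chow varieties listed in section 2, we
quote only the triangulation of semi-algebraic sets and Whitehead's
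theorem. The variety $Y$, which is nonsingular in \cite{Teh}, may be
arbitrary.

Several ideas are borrowed. Lowering the excess one step at a time by
residual cycles is Chow's method. Moving cycles by complete intersections
which contain them is classical, see \cite{Hir1} and \cite{Barlow}.
Pencils of hypersurfaces of high degree, whose bad members have large
codimension, are used in \cite{Law} and \cite{FL2}, and Suslin
\cite{Sus} achieves equidimensionality over affine space with general
polynomials of high degree. Our count is modelled on multijet
transversality. The passage from a bounded move to a weak equivalence
follows \cite{FL3}, the scaling in section 4 follows \cite{Law} and
\cite{F1}, and the filtration in the appendix is of the kind used in
\cite{FG}, \cite{Lima} and \cite{Teh}. Our contribution is to link the
diagonal itself, so that one linear pencil moves all cycles of bounded
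degree, and to obtain every part of the theorem from this move.

Section 2 describes the topology of the cycle groups. Section 3 proves
the moving lemma. In section 4 we show that conditions on fibre
dimensions do not change the homotopy type, and we deduce the homotopy
property. The duality theorem follows in section 5. The appendix provides
the cell structures.

\section{Topology Of Reduced Real Cycle Groups}

Varieties are complex, reduced and possibly reducible. A projective
variety, a cycle or a form is \emph{real} if it is invariant under
conjugation. Throughout, $X$ is a nonsingular real projective variety of
pure dimension $m$, $Y$ is any real projective variety, and $r\ge0$. We
put $I=[0,1]$. Products of spaces are formed in the category of
$k$-spaces, where a product of quotient maps is a quotient map. This
convention does not affect the groups defined below or their products
with $I$.

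For a projective variety $V$, let $\Ch_p(V)=\coprod_d\Ch_{p,d}(V)$ be the
monoid of effective $p$-cycles with its analytic topology, and let $|c|$
be the support of $c$. We use the following standard facts, see
\cite[I.3]{Kol}, \cite{F1} and \cite[Chapters IV and VI]{Bar}.
\begin{enumerate}
\item[(C1)] Each $\Ch_{p,d}(V)$ is a projective variety. Addition is
algebraic, and $\{(c,v):v\in|c|\}$ is Zariski closed. If $V$ is real,
conjugation of cycles is conjugation of Chow coordinates.
\item[(C2)] Push-forward by a morphism of projective varieties and
product with a fixed variety are continuous. The intersection product of
effective cycles on a nonsingular projective variety is continuous on the
set of pairs which meet properly.
\end{enumerate}

\begin{definition}
Let $V$ be real. A set $U\subset\Ch_p(V)$ containing $0$ is
\emph{admissible} if it is Zariski open in each degree and stable under
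conjugation, and if $a+b\in U$ exactly when $a,b\in U$. Its group
completion $U^+$ has the quotient topology from $U\times U$. We put
$$R_U=\frac{\{c\in U^+:\bar c=c\}}{\{a+\bar a:a\in U^+\}},$$
with the quotient of the subspace topology.
\end{definition}

Thus $R_U$ is the $\Z_2$-vector space on the real irreducible
subvarieties which belong to $U$. For $U=\Ch_p(V)$ it is the reduced real
cycle group $R_p(V)$.

For $c\in\Ch_{r+m}(X\times Y)$ and $x\in X$, write
$c_x=|c|\cap(x\times Y)$. For a real closed subvariety $S\subset X$, put
$$U_S=\{c\in\Ch_{r+m}(X\times Y):\dim c_x\le r\text{ for all }x\in S\}.$$
This set is admissible, by semicontinuity of fibre dimension and the
properness of $S$. The choice $S=\emptyset$ gives $R_{r+m}(X\times Y)$.
The set $U_X$ consists of the cycles which are equidimensional over $X$,
and $R_{U_X}$ is the cocycle group $R_r(Y)(X)$. The remaining groups of
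\cite{Teh} are
$$R^t(X)=\frac{R_0(\P^t)(X)}{R_0(\P^{t-1})(X)},\qquad
R_p(V\times\A^t)=\frac{R_p(V\times\P^t)}{R_p(V\times\P^{t-1})},$$
$$RL^tH^k(X)=\pi_{t-k}R^t(X),\qquad RL_pH_n(V)=\pi_{n-p}R_p(V).$$

The next lemma lets us work with effective cycles only.

\begin{lemma}\label{effective}
Let $M$ be the space of real cycles in an admissible set $U$. Then
$M\to R_U$, $c\mapsto[c]$, is a quotient map.
\end{lemma}

\begin{proof}
The preimage in $U\times U$ of the real part of $U^+$ is the closed set
$P=\{(a,b):a+\bar b=\bar a+b\}$. Hence $P\to R_U$ is a quotient map. The
continuous maps $M\to P$, $c\mapsto(c,0)$, and $P\to M$,
$(a,b)\mapsto a+\bar b$, commute with the maps to $R_U$. So $M\to R_U$ is
a quotient map too.
\end{proof}

Let $V'\subset V$ be a real closed subvariety, possibly empty. Let $A$ be
the group attached to the admissible set $U\cap\Ch_p(V')$. Call a cycle
in $M$ \emph{minimal} if it is a sum of distinct real irreducible
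subvarieties not contained in $V'$. Each class in $R_U/A$ has exactly one
minimal representative $c^{\min}$, and every $c\in M$ in this class can
be written as
\begin{equation}\label{minimal}
c=c^{\min}+a+\bar a+b,\qquad a\in U,\quad b\in M,\quad |b|\subset V'.
\end{equation}
Consequently, an additive map of effective cycles which commutes with
conjugation and preserves the cycles supported in $V'$ respects classes
in $R_U/A$.

A \emph{free $A$-cell complex} is an $A$-space built from the empty set
by a sequence of attachments of cells $D^n\times A$. The following
proposition is proved in the appendix.

\begin{proposition}\label{cells}
The group $R_U$ is a free $A$-cell complex, and $R_U/A$ is a cell
complex. Let $Q_e\subset R_U/A$ be the image of the set $M_{\le e}$ of
cycles in $M$ of degree at most $e$. Then $M_{\le e}\to Q_e$ is a
quotient map, and every compact subset of $R_U/A$ lies in some $Q_e$.
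\end{proposition}

We use Whitehead's theorem in the following form. An equivariant map of
free $A$-cell complexes which is a weak homotopy equivalence is an
equivariant homotopy equivalence \cite[I.3]{May}. The usual cell-by-cell
proof does not require the cells to be attached in order of dimension.
For $A=0$ this is the ordinary theorem.

\section{A Moving Lemma}

\subsection{A Dimension Count}

\begin{lemma}\label{count}
Let $L$ be a finite dimensional complex vector space, let $T$ and $W$ be
varieties, and let $n\ge0$ and $k>\dim T$ be integers. Let
$\Sigma_{\ell,\tau}\subset B_\tau\subset W$ be constructible families of
sets, indexed by $\ell\in L$ and $\tau\in T$. Suppose that for each
$\tau$ and all distinct $w_1,\dots,w_k\in B_\tau$, the set
$\{\ell:w_1,\dots,w_k\in\Sigma_{\ell,\tau}\}$ has codimension at least
$kn$ in $L$. Then every $\ell$ in a dense Zariski open subset of $L$
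satisfies
$$\dim\Sigma_{\ell,\tau}\le\max(0,\dim B_\tau-n)
\quad\text{for all }\tau\in T.$$
\end{lemma}

\begin{proof}
After dividing $T$ into finitely many constructible pieces, we may assume
that $\dim B_\tau$ is constant. Put $b=\max(0,\dim B_\tau-n)$. Let $J$ be
the set of all $(\ell,\tau,w_1,\dots,w_k)$ in which the $w_i$ are
distinct points of $\Sigma_{\ell,\tau}$. Forgetting $\ell$, we find
$$\dim J\le\dim T+k\dim B_\tau+\dim L-kn<\dim L+k(b+1).$$
So the general fibre of $J\to L$ has dimension less than $k(b+1)$. But if
$\dim\Sigma_{\ell,\tau}\ge b+1$ for some $\tau$, the fibre over $\ell$
has dimension at least $k(b+1)$.
\end{proof}

\subsection{Linking The Diagonal}

Fix a real embedding of $W=X\times X\times Y$ in some $\P^N$. Put
$$G=\Delta_X\times Y\subset W,\qquad \delta(z,y)=(z,z,y),\qquad
q(x,z,y)=(x,y).$$
For a cycle $c$ on $X\times Y$, the cycle $X\times c$ on $W$ has $c$ in
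the variables $(z,y)$. Let $\mathcal I$ be the ideal sheaf of $G$ in $W$.
For an $m$-tuple $s$ of forms of degree $d$ vanishing on $G$, let $E(s)$
be the closed set of points of $W$ where $s$ fails to generate
$\mathcal I(d)$. Outside $G$ it agrees with $\{s=0\}$. At $w\in G$ the
fibre $\mathcal I(d)|_w$ has dimension $m$, because $X$ is nonsingular.
By Nakayama's lemma, $w\in E(s)$ exactly when the images of
$s_1,\dots,s_m$ in this fibre are linearly dependent.

\begin{lemma}\label{equations}
Let $m\ge1$ and $e\ge0$. There are $m$-tuples $s,u$ of real forms of one
degree, with $s$ vanishing on $G$, such that the following statements
hold for all $x\in X$ and all $c\in\Ch_{r+m}(X\times Y)$ of degree at
most $e$.
\begin{enumerate}
\item[(a)] $\{s+\lambda u=0\}\cap(X\times\{(z,y)\})$ is finite for all
$\lambda\in\C$ and $(z,y)\in X\times Y$.
\item[(b)] $\dim\big(\{s+\lambda u=0\}\cap(x\times|c|)\big)\le r$ for all
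$\lambda\ne0$.
\item[(c)] $\dim\big(E(s)\cap(x\times|c|)\big)\le\max(r,\dim c_x-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following three families.
$$\begin{array}{c|l|l|l|c}
 &\tau&B_\tau&\text{condition defining }\Sigma&n\\ \hline
1&(\lambda,z,y)&X\times\{(z,y)\}&(s+\lambda u)(w)=0&m\\
2&(\lambda,x,c)&x\times|c|&(s+\lambda u)(w)=0&m\\
3&(x,c)&G\cap(x\times|c|)\cong c_x&w\in E(s)&1
\end{array}$$
In the first two we remove $G$ from $B_\tau$ when $\lambda=0$. Since
$\deg c\le e$, the three parameter spaces are varieties, and they do not
depend on the degree of the forms. Choose $k$ greater than their
dimensions.

Choose $a\ge1$ such that the forms of degree $a$ vanishing on $G$
generate $\mathcal I(a)$, and put $d=a+k-1$. Let $\mathcal F$ be the
space of forms of degree $d$, and $\mathcal F_0$ the subspace of those
vanishing on $G$. Given distinct $w_1,\dots,w_k\in W$ and an index $i$,
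some product of $k-1$ linear forms vanishes at $w_j$ exactly for
$j\ne i$. Multiplying by these products shows that
$$\mathcal F\to\bigoplus_i\mathcal O(d)|_{w_i}\qquad\text{and}\qquad
\mathcal F_0\to\bigoplus_i\mathcal I(d)|_{w_i}$$
are surjective.

Let $\ell=(s,u)$ range over $L=\mathcal F_0^m\times\mathcal F^m$. In
families 1 and 2, any $k$ distinct points impose $km$ independent linear
conditions on $\ell$. This follows from the first surjection if
$\lambda\ne0$ and from the second if $\lambda=0$. In family 3, the second
surjection shows that $k$ distinct points impose a condition of
codimension $k$, namely that $k$ independent $m\times m$ matrices are all
singular. So Lemma \ref{count} applies to each family. The real points of
$L$ are Zariski dense, so one real pair $(s,u)$ satisfies all three
conclusions.

Family 1 gives (a), since $G$ meets $X\times\{(z,y)\}$ in one point.
Family 2 gives (b), since $\dim|c|\le r+m$. For $\lambda=0$ it also
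bounds by $r$ the part of the set in (c) which lies outside $G$. Family 3
bounds the part inside $G$.
\end{proof}

\begin{theorem}[Moving lemma]\label{move}
For every $e\ge0$ there is a continuous map
$$H:\Ch_{r+m}(X\times Y)\times I\longrightarrow\Ch_{r+m}(X\times Y)$$
with the following properties.
\begin{enumerate}
\item Each $H_\lambda$ is additive and commutes with conjugation, and
$pr_Y|H_\lambda(c)|\subset pr_Y|c|$.
\item For every $c$, the cycle $H_0(c)-c$ is twice an effective cycle.
\item If $\deg c\le e$ and $x\in X$, then
$\dim H_0(c)_x\le\max(r,\dim c_x)$, and $\dim H_\lambda(c)_x\le r$ for
all $\lambda>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $m=0$ take the identity. Otherwise take $s,u$ from Lemma
\ref{equations} and put $f=s+\lambda u$. By (a), the forms
$f_1,\dots,f_j$ cut each $X\times\{(z,y)\}$ in dimension at most $m-j$;
otherwise the remaining $m-j$ hypersurfaces would leave an infinite set.
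Hence for every $c$, of any degree, the successive intersections
$$\Gamma_\lambda(c)=(X\times c)\cdot\operatorname{div}f_1\cdots
\operatorname{div}f_m$$
in $\P^N$ are proper. The effective $(r+m)$-cycle $\Gamma_\lambda(c)$ has
support $(X\times|c|)\cap\{f=0\}$. It is additive in $c$, and continuous
in $(c,\lambda)$ by (C2).

We claim that the residual cycle
$$\rho(c)=\Gamma_0(c)-\delta_*c$$
is effective and supported in $(X\times|c|)\cap E(s)$. It suffices to
treat an irreducible variety $c$. Then $\delta(c)=G\cap(X\times c)$ is a
component of $\Gamma_0(c)$, so $\rho(c)$ is effective. The other
components are not contained in $G$, so they lie in $E(s)$. If
$\delta(c)\not\subset E(s)$, then $s_1,\dots,s_m$ generate the maximal
ideal of the local ring of $X\times c$ along $\delta(c)$. So $\delta(c)$
has multiplicity one in $\Gamma_0(c)$ and does not occur in $\rho(c)$.
This proves the claim.

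The map $\rho$ is continuous. Indeed, if $c_n\to c$, then the $\rho(c_n)$
have bounded degree, and each of their limit points $\rho'$ satisfies
$\rho'+\delta_*c=\Gamma_0(c)$. Now define
$$h_\lambda(c)=q_*\big(\Gamma_\lambda(c)+\rho(c)\big).$$
This is continuous. It has property 1, since $s$ and $u$ are real and the
coordinate $y$ is never changed. It has property 2, since
$h_0(c)=c+2q_*\rho(c)$. If $\deg c\le e$, then (b) and (c) give
\begin{equation}\label{step}
\dim h_0(c)_x\le\max(r,\dim c_x),\qquad
\dim h_\lambda(c)_x\le\max(r,\dim c_x-1)\quad(\lambda>0).
\end{equation}

Put $e_1=e$. Given $e_j$, let $h^j$ be the map just constructed for the
bound $e_j$. By compactness there is a bound $e_{j+1}$ for the degrees of
the cycles $h^j_\lambda(c)$ with $\deg c\le e_j$ and $\lambda\in I$. Then
$H_\lambda=h^m_\lambda\circ\cdots\circ h^1_\lambda$ has properties 1
and~2. Property 3 follows from (\ref{step}), because $\dim c_x\le r+m$.
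\end{proof}

\section{Fibre Conditions And The Homotopy Property}

\subsection{Fibre Conditions}

Let $S\subset X$ and $Y'\subset Y$ be real closed subvarieties, possibly
empty. Write $R_S(Y,Y')$ for the group $R_U/A$ of section 2 with $U=U_S$
and $V'=X\times Y'$.

\begin{proposition}\label{compare}
The natural injection $i:R_S(Y,Y')\to R_\emptyset(Y,Y')$ is a homotopy
equivalence.
\end{proposition}

\begin{proof}
Denote the source and the target by $R'$ and $R$, and their filtrations
from Proposition \ref{cells} by $Q'_e$ and $Q_e$. Let $n\ge0$, and let
$g:D^n\to R$ and $g':\partial D^n\to R'$ be continuous maps with
$g|_{\partial D^n}=ig'$. Choose $e$ so that their images lie in $Q_e$ and
$Q'_e$, and take $H$ from Theorem \ref{move}.

By property 1 and (\ref{minimal}), each $H_\lambda$ respects classes. By
property 3, on cycles of degree at most $e$, every $H_\lambda$ preserves
$U_S$ and $H_1$ takes all its values in $U_S$. Since $Q_e$ and $Q'_e$ are
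quotients of the corresponding spaces of real effective cycles, we obtain
compatible continuous maps
$$H:Q_e\times I\to R,\qquad H:Q'_e\times I\to R',\qquad H_1:Q_e\to R'.$$
For real $c$, property 2 gives $H_0(c)=c+b+\bar b$, so $H_0$ induces the
inclusions. Therefore $(H_\lambda g,H_\lambda g')$ deforms $(g,g')$,
through pairs of the same kind, to a pair in which the map on the disc
factors continuously through $R'$. This says that $i$ is a weak homotopy
equivalence. Both groups are cell complexes, so Whitehead's theorem
finishes the proof.
\end{proof}

\subsection{The Homotopy Property}

\begin{theorem}\label{homotopy}
For every real projective variety $V$ and all $p,t\ge0$, the map
$$pr^*:R_p(V)\to R_{p+t}(\A^t\times V),\qquad b\mapsto\P^t\times b,$$
is a homotopy equivalence.
\end{theorem}

\begin{proof}
We may assume $t\ge1$. Let $o=[1:0:\cdots:0]$ be the origin of
$\A^t=\P^t-\P^{t-1}$. Let $U$ be the set of effective $(p+t)$-cycles on
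$\P^t\times V$ with $\dim c_o\le p$. Apply Proposition \ref{compare} with
$\P^t$ in place of $X$, and with $Y=V$, $Y'=\emptyset$, $S=\{o\}$ and
$r=p$. It shows that $R_U\to R_{p+t}(\P^t\times V)$ is a homotopy
equivalence.

All cycles on $\P^{t-1}\times V$ belong to $U$. So by Proposition
\ref{cells} both groups are free $A$-cell complexes for the same group
$A=R_{p+t}(\P^{t-1}\times V)$, and the map is an equivariant homotopy
equivalence. Passing to orbit spaces, we see that
$$R_U/A\to R_{p+t}(\A^t\times V)$$
is a homotopy equivalence. It remains to prove the same for
$pr^*:R_p(V)\to R_U/A$.

Let $V\subset\P^n$. For $c\in U$ the intersection $c\cdot(o\times\P^n)$
is proper, and we regard it as a $p$-cycle $ev(c)$ on $V$. This defines a
continuous map $ev:R_U/A\to R_p(V)$ with $ev\circ pr^*=id$. We compare
$pr^*\circ ev$ with the identity by scaling.

Let $\Lambda\subset\P^1\times\P^t\times\P^t$ be the closure of
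$\{(\lambda,v,w):\lambda\in\C,\ v\in\A^t,\ w=\lambda v\}$. For
$\lambda\in I$, let $\Lambda_\lambda$ be its fibre cycle on
$\P^t\times\P^t$, which is continuous in $\lambda$ by (C2). For finite
$\lambda$, the variety $\Lambda$ is given by $w=\lambda v$ where
$v\in\A^t$, and by $v=[\lambda w_0:w_1:\cdots:w_t]$ where $w\ne o$. Hence
for $\lambda>0$ the cycle $\Lambda_\lambda$ is the graph of a linear
automorphism which preserves $o$ and $\P^{t-1}$, while
$$\Lambda_0=\P^t\times o+(\text{a cycle on }\P^{t-1}\times\P^t).$$
On $\P^t\times\P^t\times\P^n$, with coordinates $(v,w,y)$, define for
$c\in U$
$$\phi_\lambda(c)=(pr_{v,y})_*\big((\P^t\times c)\cdot
(\Lambda_\lambda\times\P^n)\big).$$
The intersection is proper. Its part with $w\ne o$ projects injectively
to $|c|$, and its part with $w=o$ has dimension at most
$t+\dim c_o\le t+p$. So $\phi$ is continuous in $(c,\lambda)$, and each
$\phi_\lambda$ is additive and commutes with conjugation.

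For $\lambda>0$, $\phi_\lambda(c)$ is the transform of $c$ by
$w\mapsto w/\lambda$, and
$$\phi_0(c)=\P^t\times ev(c)+(\text{a cycle on }\P^{t-1}\times V).$$
Thus every $\phi_\lambda$ preserves $U$ and the cycles on
$\P^{t-1}\times V$. By Lemma \ref{effective}, $\phi$ descends to a
homotopy on $R_U/A$ from $pr^*\circ ev$ to the identity.
\end{proof}

\section{Duality Theorem}

Let $\mathscr D$ denote the map which regards a cocycle as a cycle.

\begin{theorem}
Let $X$ be a nonsingular real projective variety of dimension $m$, and
let $Y$ be any real projective variety. The following maps are homotopy
equivalences:
\begin{enumerate}
\item $\mathscr D:R_r(Y)(X)\to R_{r+m}(X\times Y)$, for $r\ge0$;
\item $\mathscr D:R^t(X)\to R_m(X\times\A^t)$, for $t\ge0$;
\item $pr^*:R_{m-t}(X)\to R_m(X\times\A^t)$, for $0\le t\le m$.
\end{enumerate}
Hence for $0\le t,k\le m$ we have $R^t(X)\simeq R_{m-t}(X)$ and
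$$RL^tH^k(X)\cong RL_{m-t}H_{m-k}(X).$$
\end{theorem}

\begin{proof}
Take $S=X$ in Proposition \ref{compare}. The case $Y'=\emptyset$ is the
first statement. The case $r=0$, $(Y,Y')=(\P^t,\P^{t-1})$ is the second.
The third is Theorem \ref{homotopy} with $V=X$ and $p=m-t$. Finally,
apply $\pi_{t-k}$; for $k>t$ both groups are zero by convention.
\end{proof}

\begin{remark}
The isomorphism is induced by $(pr^*)^{-1}\circ\mathscr D$, so it is the
one constructed in \cite{Teh}. Its comparison with $\Z_2$-Poincar\'e
duality \cite[Theorem 8.1]{Teh} is a separate theorem about this same
map, which we neither use nor reprove.
\end{remark}

\appendix
\section{Cell Structures}

\begin{proof}[Proof of Proposition \ref{cells}]
Let $M_d$ be the part of $M$ of degree $d$, and let $N_d\subset M_d$ be
the set of cycles which are not minimal. Let $P_d$ be the set of
$(c,a,b)\in M\times U\times M$ with
$$|b|\subset V',\qquad \deg c<d,\qquad \deg c+2\deg a+\deg b=d.$$
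By (\ref{minimal}), $N_d$ is the image of the map $\sigma:P_d\to M_d$,
$\sigma(c,a,b)=c+a+\bar a+b$. When $U=\Ch_p(V)$, the space $P_d$ is
compact. In general, by admissibility, $P_d$ is the full preimage of
$M_d$ in that compact space. So $\sigma$ is proper. Hence $N_d$ is closed
in $M_d$ and $\sigma:P_d\to N_d$ is a quotient map. By (C1), $M_d$ is a
locally compact semi-algebraic set and $N_d$ is semi-algebraic. Such a
pair has a locally finite triangulation \cite{Loj}, \cite{Hir2}, so
$(M_d,N_d)$ is a CW pair.

Lemma \ref{effective} shows that addition in $A$ and its action on $R_U$
are continuous. Let $F_d$ be the image of
$$M_{\le d}\times A\to R_U,\qquad (c,\alpha)\mapsto[c]+\alpha,$$
with the quotient topology from $M_{\le d}\times A$. Then $F_0=A$. For
$d\ge1$, the same formula defines a map $N_d\times A\to F_{d-1}$. This
map is continuous, since its composite with the quotient map
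$\sigma\times id$ is $(c,a,b,\alpha)\mapsto[c]+([b]+\alpha)$. By
uniqueness of minimal representatives, $(M_d-N_d)\times A$ maps
bijectively onto $F_d-F_{d-1}$. Therefore
$$F_d=F_{d-1}\cup_{N_d\times A}(M_d\times A),$$
both sides being the same quotient of $M_{\le d}\times A$. So $F_d$ is
obtained from $F_{d-1}$ by attaching free $A$-cells.

The map $M\times A\to R_U$ is a quotient map, because its restriction to
$M\times0$ is one. Hence $R_U$ is the colimit of the $F_d$, and it is a
free $A$-cell complex. Passing to orbit spaces, $R_U/A$ is a cell complex
filtered by the closed subcomplexes $Q_d=F_d/A$, and $Q_d$ is a quotient
of $M_{\le d}$. A compact subset of a cell complex meets only finitely
many cells, so it lies in some $Q_d$.
\end{proof}

\end{document}
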